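# The sharp rate of convergence to the limit shape for random shifted Young tableaux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a uniformly random shifted standard Young tableau of any shape with first row shorter than $n$. We prove that, with high probability, all its level curves lie within $(\sqrt2/\pi+o(1))\log n$ cells of explicit deterministic curves. This constant is attained for every shape with at least a constant times $n^2$ cells. For the shifted staircase we find the exact rates in the limit shape theorem of Linusson, Potka and Sulzgruber. Over all cells the error has order $n^{-1/2}$, and we identify its limit law. In the bulk it has order $(\log n)/n$, and we identify the constant. We also prove a central limit theorem for single entries.

## 1. Introduction

Let $\lambda$ be a strict partition of $N\ge1$, with shifted diagram $\{(i,j):i\le j<i+\lambda_i\}$. Let $T$ be a uniformly random shifted standard Young tableau of shape $\lambda$. We write "w.h.p." for "with probability tending to 1".

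### Previous results

For the staircase $\Delta_n=(n-1,\dots,1)$, the limit surface is the restriction of the Pittel–Romik surface $L$ [PR] to a triangle. Put
$$H(t,\xi)=\int_0^t\frac{\sqrt{(4r(1-r)-\xi^2)_+}}{2\pi r(1-r)}\,dr .$$
For $0<x\le y<1$, the value $L(x,y)$ is the solution of $H(L,y-x)=x$. (Differentiating the level curves of [PR] with respect to the level gives this description.) Set
$$\operatorname{Err}(i,j)=\frac{T(i,j)}{N}-L\Big(\frac in,\frac jn\Big).$$

Linusson, Potka and Sulzgruber [LPS, Theorem 3.8] proved two statements.

* $\max|\operatorname{Err}|\to0$ in probability, with no rate.
* If $0<p<1/2$, $0<q<p/2$ and $2p+q<1$, then w.h.p. $|\operatorname{Err}(i,j)|\le n^{-p}$ for all cells with $\min\{ij,(n-i)(n-j)\}>n^{2-q}$.

Matsumoto and Śniady [MS] treated all convergent sequences of balanced shifted shapes, meaning $\lambda_1=O(\sqrt N)$. They proved a law of large numbers for the level curves, without a rate, and Gaussian fluctuations for global observables.

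For unshifted tableaux, the known results include limit shapes [Bi, PR], fluctuations along the edge of a square [Ma], local limits [BBFM] and global fluctuations [Ra]. To my knowledge, the size of the maximal deviation from the limit shape has not been determined in either setting.

### New results

A *profile* is an even, compactly supported, 1-Lipschitz function on $\mathbb R$ that is nonincreasing on $[0,\infty)$. Let $\Lambda(y)=(1-|y|)_+$. The profile of a strict partition $\mu$ is
$$h_\mu(y)=\sum_{(i,j)\in\mu}\Big[\Lambda\big(y-(j-i+\tfrac12)\big)+\Lambda\big(y+(j-i+\tfrac12)\big)\Big].$$
Thus $h_\mu(d+\frac12)$ counts the cells of $\mu$ on the diagonal $j-i=d$.

For a profile $h$ and nonreal $z$, put
$$\Phi_h(z)=\int\frac{h(y)}{y-z}\,dy,\qquad F_h(z)=z\,e^{-\Phi_h'(z)} .$$
For $0<t\le1$, the *free compression* of a profile $g$ is the profile $g_t$ determined by
$$F_{g_t}\big(w-(1-t)F_g(w)\big)=tF_g(w)\qquad\text{for large }|w| .$$
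We set $g_0=0$. Free compression is Biane's description [Bi] of the limiting level curves. We construct it in Section 2.2.

Let $\lambda^{(k)}$ be the shape formed by the entries $1,\dots,k$ of $T$, and put
$$\mathcal D(\lambda)=\max_{0\le k\le N}\big\|h_{\lambda^{(k)}}-(h_\lambda)_{k/N}\big\|_\infty .$$

**Theorem 1 (all shapes).**

(a) For every $\epsilon>0$, every $n\ge n_0(\epsilon)$ and every strict partition with $\lambda_1<n$,
$$\mathbb P\Big(\mathcal D(\lambda)>\big(\tfrac{\sqrt2}{\pi}+\epsilon\big)\log n\Big)\le n^{-\epsilon}.$$

(b) Fix $c_0>0$. Along any sequence of strict partitions with $\lambda_1<n$, $|\lambda|\ge c_0n^2$ and $n\to\infty$,
$$\frac{\mathcal D(\lambda)}{\log n}\longrightarrow\frac{\sqrt2}{\pi}\quad\text{in probability.}$$

To state the result for the staircase, put
$$J=(\partial_x+\partial_y)L=\frac{2\pi L(1-L)}{\sqrt{4L(1-L)-(y-x)^2}} .$$
Take an infinite GUE matrix whose entries have variance 1. Let $\mathsf e^{(m)}_1<\dots<\mathsf e^{(m)}_m$ be the eigenvalues of its top left $m\times m$ corner. Let $\sigma$ be the quantile function of the semicircle law on $[-2,2]$.

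**Theorem 2 (the staircase).** Let $\lambda=\Delta_n$ and $n\to\infty$.

(a) *All cells.* We have the convergence in distribution
$$\sqrt{8n}\,\max_{(i,j)}|\operatorname{Err}(i,j)|\ \Longrightarrow\ \Xi:=\sup_{1\le i<k}\big|\mathsf e_i^{(k-1)}-\sqrt k\,\sigma(i/k)\big| ,$$
and $0<\Xi<\infty$ almost surely.

(b) *Cell by cell.* There is a constant $C$ such that w.h.p. every cell satisfies
$$|\operatorname{Err}(i,j)|\le\frac{C\log n}{n^{1/2}\,(n-j+i)^{1/6}\,\big(\min\{i,n-j\}+\log n\big)^{1/3}} .$$

(c) *The bulk.* Let $\mathcal U\subset\{0<x<y<1\}$ be nonempty and open, with closure disjoint from the lines $x=0$ and $y=1$. Then, in probability,
$$\frac n{\log n}\max_{(i/n,j/n)\in\mathcal U}|\operatorname{Err}(i,j)|\longrightarrow\frac{\sqrt2}{\pi}\sup_{\mathcal U}J .$$

(d) *One entry.* Suppose that $(i/n,j/n)\to(x,y)$ with $0<x\le y<1$, and that $j-i+1=n^{1-\chi+o(1)}$. Then $n\operatorname{Err}(i,j)/\sqrt{\log n}$ converges in distribution to a centred Gaussian of variance $(1+\chi)J(x,y)^2/(2\pi^2)$.

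Part (a) alone implies both statements of [LPS, Theorem 3.8]. On the cells covered by the second statement, part (b) improves $n^{-p}$, with $p<1/2$, to $Cn^{-1+q/2}\log n$.

### Method and credit

We remove cells in decreasing order of their entries, and follow $\Phi$ along the characteristics of a complex Burgers equation. The link between Young diagrams and this equation is due to Kerov [Ke]. The use of characteristics to prove rigidity comes from Dyson Brownian motion; see Huang and Landon [HL]. The lower bound uses the truncated second moment method for log-correlated fields, in a form close to [Be]. Sharp rigidity constants for the spectrum of one random matrix were found in [CFLW, BLZ].

Throughout, $\ell=\log n$ and $\mathbb H$ is the upper half-plane. We write $f[z,z']=(f(z)-f(z'))/(z-z')$, with $f[z,z]=f'(z)$. In Sections 2–4 the constants $c,C$ are absolute. Later they may depend on parameters that have been fixed.

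## 2. Preliminaries

### 2.1 Profiles

For $z\in\mathbb H$ let $P_z(y)=\operatorname{Im}\frac1{y-z}$. For a profile $h$, the function $\rho_h=\mathbf 1_{(-\infty,0)}-h'$ takes values in $[0,1]$. Integration by parts gives
$$\arg F_h(z)=\arg z-\operatorname{Im}\Phi_h'(z)=\int\rho_hP_z\,dy\in(0,\pi).\tag{1}$$

We use the symmetric case of the Markov–Krein correspondence [Ke]. It says that $h\mapsto F_h$ is a bijection from profiles onto the functions
$$F_h(z)=z+\int\frac{\nu_h(db)}{b-z},\tag{2}$$
where $\nu_h$ is a finite, even, compactly supported positive measure. The mass of $\nu_h$ is $\int h$. If $h$ is supported in $[-n,n]$, so is $\nu_h$. By (2),
$$\int P_zP_{z'}\,d\nu_h=\tfrac12\operatorname{Re}\big(F_h[z,\bar z']-F_h[z,z']\big).\tag{3}$$

**Lemma 3.** Let $h,\tilde h$ be profiles, $\Psi=\Phi_h-\Phi_{\tilde h}$ and $z=x+\mathrm i\eta\in\mathbb H$. Then
$$\big|\pi(h-\tilde h)(x)-\operatorname{Im}\Psi(z)\big|\le C\eta\big(|\Psi'(z)|+\sin\arg F_{\tilde h}(z)\big).$$

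*Proof.* Put $f=h-\tilde h$. Then
$$\operatorname{Im}\Psi(z)-\eta\operatorname{Re}\Psi'(z)=\int f(x+u)\frac{2\eta^3}{(u^2+\eta^2)^2}\,du .$$
The kernel has mass $\pi$, and its mass on $[u,\infty)$ is at most $\pi\eta^2/(u^2+\eta^2)$ for $u\ge0$. So the integral differs from $\pi f(x)$ by at most $\pi\eta\int|f'|P_z$.

We have $|f'|\le\min\{\rho_h+\rho_{\tilde h},\,2-\rho_h-\rho_{\tilde h}\}$. With $\theta=\arg F_{\tilde h}(z)$, formula (1) therefore gives $\int|f'|P_z\le2\min\{\theta,\pi-\theta\}+|\Psi'(z)|$. ∎

### 2.2 The deterministic flow

**Standing assumption.** We have $\lambda_1<n$, and $g$ is a profile supported in $[-n,n]$ with $\|g-h_\lambda\|_\infty\le1$. Put $V=\int g\le n^2$.

We construct $g_t$ by the usual subordination argument of free probability. For $0<t\le1$ put
$$Z_t(w)=w-(1-t)F_g(w),\qquad I(w)=\int\frac{\nu_g(db)}{|b-w|^2},\qquad \Omega_t=\{w\in\mathbb H:(1-t)I(w)<t\}.$$
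Then
$$Z_t[w,w']=t-(1-t)\int\frac{\nu_g(db)}{(b-w)(b-w')}.\tag{4}$$
Taking $w'=\bar w$ shows that $\Omega_t=\{w\in\mathbb H:Z_t(w)\in\mathbb H\}$. For $w,w'\in\Omega_t$, Cauchy–Schwarz gives
$$0<|Z_t[w,w']|\le2t,\qquad |F_g(w)-w|\le\sqrt{\frac{Vt}{1-t}},\qquad |Z_t(w)-tw|\le n.\tag{5}$$

So $Z_t$ is injective on $\Omega_t$. Its image is nonempty and open. The image is also closed in $\mathbb H$, by the last bound in (5) and because $\operatorname{Im}w\ge\operatorname{Im}Z_t(w)$. Hence $Z_t:\Omega_t\to\mathbb H$ has an analytic inverse $\omega_t$.

The function $tF_g\circ\omega_t$ maps $\mathbb H$ to itself. Near infinity it is an odd Laurent series $z-tV/z+\cdots$ with real coefficients. It therefore has the form (2), and this defines $g_t$.

We use the two time variables $t$ and $s=-\log t$. Write $\tilde\Phi_s,\tilde F_s,\tilde\nu_s$ for the objects attached to $g_t$. The *characteristic* from $w$ is $z_s=Z_t(w)$, followed while it stays in $\mathbb H$. Every point $(s,z)$ lies on a characteristic, and
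$$\tilde F_s(z_s)=e^{-s}F_g(w),\qquad \dot z_s=-\tilde F_s(z_s).\tag{6}$$
It follows that $\partial_s\log\tilde F=\tilde F'-1$. Integrating from infinity gives
$$\partial_s\tilde\Phi_s(z)=z-\tilde F_s(z).\tag{7}$$

For $w=\omega_t(z)$ we have $\tilde F_s(z)-z=F_g(w)-w$. Take imaginary parts in (7), use (5), integrate in time and let $\operatorname{Im}z\to0$. With $\vartheta(t)=2\arcsin\sqrt t$, this gives
$$0\le g_{t'}(x)-g_t(x)\le\frac{\sqrt V}{\pi}\big(\vartheta(t')-\vartheta(t)\big)\qquad(0\le t\le t'\le1).\tag{8}$$

### 2.3 The Markov chain

Let $U_1<\dots<U_N$ be the order statistics of $N$ independent uniform variables on $[0,1]$, independent of $T$. Put $X(i,j)=U_{T(i,j)}$. Then $X$ is uniform among the increasing fillings of $\lambda$ with values in $[0,1]$. Let $\mu(t)$ be the shape $\{X\le t\}$.

Let $f^\mu$ be the number of shifted standard tableaux of shape $\mu$. In the time $s$, the right-continuous version of $\mu(e^{-s})$ is a Markov chain started at $\lambda$. Indeed, its size drops by one at rate $|\mu|$, and given the past, the remaining tableau is uniform.

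So a part $p$ is lowered to $p-1$, giving the shape $\mu^-$, at rate $q_\mu(p)=|\mu|f^{\mu^-}/f^\mu$. Schur's formula
$$f^\mu=\frac{|\mu|!}{\prod_i\mu_i!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}$$
gives
$$q_\mu(p)=p\prod_{y\ne p}\frac{(p-1-y)(p+y)}{(p-y)(p-1+y)},\tag{9}$$
where $y$ runs over the parts of $\mu$.

Since $\int\Lambda(y-b)(y-z)^{-2}dy=-\log(1-(b-z)^{-2})$, telescoping along each row gives
$$F_{h_\mu}(z)=z\prod_{p}\frac{z^2-(p+\frac12)^2}{z^2-(p-\frac12)^2}.$$
Its residues at $\pm(p-\frac12)$ equal $-q_\mu(p)$. Thus
$$\nu_{h_\mu}=\sum_pq_\mu(p)\big(\delta_{p-1/2}+\delta_{-(p-1/2)}\big).$$

Write $\Phi_s,F_s,\nu_s$ for the objects attached to the chain at time $s$. For a function of time and state, $\mathcal L$ denotes its drift, that is, its time derivative plus the generator of the chain applied to it.

A jump at $b=p-\frac12$ changes $\Phi_s(z)$ by $-\psi(b-z)-\psi(-b-z)$, where $\psi(\zeta)=\int\Lambda(y)(y+\zeta)^{-1}dy$. For $|\zeta|\ge2$ we have $\psi(\zeta)=\zeta^{-1}+O(|\zeta|^{-3})$ and $\psi'(\zeta)=-\zeta^{-2}+O(|\zeta|^{-4})$. Hence, for fixed $z$ with $\operatorname{Im}z\ge2$,
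$$\mathcal L\Phi_s(z)=z-F_s(z)+O\Big(\int\frac{\nu_s(db)}{|b-z|^3}\Big),\qquad
\mathcal L\Phi_s'(z)=1-F_s'(z)+O\Big(\int\frac{\nu_s(db)}{|b-z|^4}\Big).\tag{10}$$

We need two standard martingale estimates. Let $\mathcal N$ be a martingale of the chain on a bounded time interval, started at 0, whose possible jumps $\delta\mathcal N$ have size at most $\varepsilon\le1$. Let $\langle\mathcal N\rangle$ be its predictable bracket. Then $e^{\mathcal N-\mathcal C}$ is a martingale of mean one, where
$$\mathcal C_s=\int_0^s\sum_pq_\mu(p)\big(e^{\delta\mathcal N}-1-\delta\mathcal N\big)=\big(\tfrac12+O(\varepsilon)\big)\langle\mathcal N\rangle_s.\tag{11}$$
If $\varepsilon=o(1)$ and $\alpha>0$ is fixed, Doob's inequality therefore gives
$$\mathbb P\big(\exists s:\ |\mathcal N_s|\ge u,\ \langle\mathcal N\rangle_s\le v\big)\le2\exp\big(-\alpha u+(\tfrac12+o(1))\alpha^2v\big).\tag{12}$$

## 3. Martingales along characteristics

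Put
$$\kappa(s,z)=\operatorname{Im}z\cdot\sin\arg\tilde F_s(z),\qquad \mathsf d(z,z')=\frac{|z-z'|}{|z-\bar z'|}.$$
Harnack's inequality for $\arg\tilde F_s$ and $\pi-\arg\tilde F_s$ gives a constant $c_1\in(0,1)$ such that
$$\kappa(s,z')\ge c_1\kappa(s,z)\quad\text{whenever }\mathsf d(z,z')\le\tfrac12.\tag{13}$$

Along a characteristic write $\eta_s=\operatorname{Im}z_s$, $\kappa_s=\kappa(s,z_s)$ and $a_s=\operatorname{Im}\tilde F_s(z_s)/\eta_s$. By (6), $\arg\tilde F_s(z_s)$ is constant, so
$$\dot\eta=-a\eta,\qquad\dot\kappa=-a\kappa,\qquad|\tilde F_s(z_s)|=a\eta^2/\kappa .$$
Suppose that $S\le2\ell$ and $\kappa_S\ge K\ge1$. By (5), $\eta_0\le n^2(\eta_S+n)$. Hence
$$\int_0^Sa_s\,ds\le C\ell,\qquad\int_0^S\frac{a_s}{\kappa_s}\,ds\le\frac1K.\tag{14}$$

For characteristics $z_s,z'_s$ starting from $w,w'$, define
$$G_s(w,w')=\frac12\log\left|\frac{Z_t[w,w']}{Z_t[w,\bar w']}\right|,\qquad
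\Sigma_s(w,w')=G_s(w,w')+G_s(w,-\bar w').$$
Both vanish at $s=0$. For $w\ne w'$ we have
$$G_s(w,w')=\frac12\log\frac{\mathsf d(z_s,z_s')}{\mathsf d(w,w')}.\tag{15}$$
Put $Q_z=P_z+P_{-\bar z}$. By (3), (6) and the evenness of $\tilde\nu_s$,
$$\partial_s\Sigma_s(w,w')=\int P_{z_s}Q_{z_s'}\,d\tilde\nu_s=\frac12\int Q_{z_s}Q_{z'_s}\,d\tilde\nu_s.\tag{16}$$

Let $K$ exceed a sufficiently large absolute constant. If $\kappa(0,w)\ge K$, let $S_w$ be the largest $s\le2\ell$ with $\kappa_s\ge K$.

**Proposition 4.** For each such $w$ there are a stopping time $\tau_w$ and a martingale $M^w$, started at 0 and constant after $\tau_w\wedge S_w$, with the following properties.

1. The event $\mathcal G_w=\{\tau_w>S_w\}$ has probability at least $1-C\ell^2e^{-cK^2}$.
2. On $\mathcal G_w$, for $s\le S_w$,
$$\pi\big(h_{\mu(t)}-g_t\big)(\operatorname{Re}z_s)=M^w_s+O(\kappa_s).$$
3. A jump of $M^w$ at time $s$ has size at most $C/\eta_s$.
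4. Until one of $M^w,M^{w'}$ is stopped,
$$\langle M^w,M^{w'}\rangle_s=\Sigma_s(w,w')+O(1),\tag{17}$$
$$0\le\partial_s\langle M^w,M^{w'}\rangle_s\le C(a_s+a_s')\,\eta_s\eta_s'\big(|z_s-z_s'|^{-2}+|z_s+\bar z_s'|^{-2}\big).\tag{18}$$

Here $a_s'$ and $\eta_s'$ belong to the characteristic from $w'$.

*Proof.* Put $\Psi_s=\Phi_s-\tilde\Phi_s$, so that $F_s=\tilde F_se^{-\Psi_s'}$. Put $D_s=\Psi_s'(z_s)$ and $Y_s=\eta_sD_s$. The standing assumption gives $|Y_0|\le\pi$ and $|\operatorname{Im}\Psi_0|\le\pi$. Functions written without an argument are evaluated at $(s,z_s)$.

**Step 1: a bound on $Y$.** We claim that if $K\ge4$, $S\le2\ell$ and $\kappa_S\ge K$, then
$$\mathbb P\Big(\sup_{s\le S}|Y_s|\ge K\Big)\le C\ell e^{-cK^2}.\tag{19}$$

Set
$$A=\frac{\operatorname{Im}F}{\eta}=1+\int\frac{\nu_s(db)}{|b-z|^2},\qquad
\gamma=A-\operatorname{Re}F'=2\eta^2\int\frac{\nu_s(db)}{|b-z|^4}.$$
Then $|F'|\le A$ and $0\le\gamma\le2A$.

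We work before the first time at which $|Y|\ge K$. Then $|D|\le1$, because $K\le\kappa\le\eta$. Therefore
$$|F-\tilde F|\le2|\tilde F||D|\le2a\eta K/\kappa,\qquad A\le3a.\tag{20}$$

Differentiating $F=\tilde Fe^{-\Psi'}$ gives $\tilde F'-\tilde F\Psi''=F'e^D$. By (6), (7) and (10),
$$\mathcal LD=\tilde F'-F'-\tilde F\Psi''+O(\gamma/\eta^2)=F'(e^D-1)+O(\gamma/\eta^2).$$
Consequently
$$\mathcal LY=(F'-A)Y+O\big(aK|Y|/\kappa\big)+O(\gamma/\eta).$$
The jumps satisfy $|\delta Y|\le C/K$ and $\sum q\,|\delta Y|^2\le C\gamma$. So the same quantity $\gamma$ governs both the damping and the noise. This is why no assumption on the shape is needed.

It follows that
$$\mathcal L|Y|^2\le-2\gamma|Y|^2+C_1\frac{aK}{\kappa}|Y|^2+C\gamma .$$
The jumps of $|Y|^2$ are bounded by $C$, and $\sum q\,(\delta|Y|^2)^2\le C\gamma(|Y|^2+1)$.

Let $\beta_s=\beta_0\exp(-C_1\int_0^saK/\kappa)$, where $\beta_0>0$ is a small absolute constant. By (14), $\beta_s\ge e^{-C_1}\beta_0$. For $W_s=\exp(\beta_s|Y_s|^2)$ we obtain
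$$\mathcal LW\le W\Big(\beta(-2\gamma|Y|^2+C\gamma)+C\beta^2\gamma(|Y|^2+1)\Big)\le\beta\gamma\,(C-|Y|^2)\,W\le C\gamma\le Ca .$$
By (14), the stopped process $W$ has expectation at most $C\ell$. Markov's inequality proves (19).

**Step 2: the stopping time.** Put $E_s=F_s-\tilde F_s$. Call a point $\zeta$ of the circle $|\zeta-z_s|=\eta_s/2$ *bad* if $\operatorname{Im}\zeta\cdot|\Psi_s'(\zeta)|\ge c_1K$. Let $m_s$ be the proportion of bad points on this circle.

For $s\le S_w$, (13) gives $\kappa(s,\zeta)\ge c_1K$. Apply (19), with $c_1K$ in place of $K$, to the characteristic through $(s,\zeta)$. This gives $\mathbb Em_s\le C\ell e^{-cK^2}$.

Let $\tau_w$ be the first $s\le S_w$ at which $|Y_s|\ge K$ or $\int_0^sam\ge1$. Put $\tau_w=\infty$ if there is no such time. Property 1 follows from (14), (19) and Markov's inequality.

Let $s<\tau_w\wedge S_w$. At points of the circle that are not bad, $|E_s|\le Ca\eta K/\kappa$, by the argument for (20) and Harnack's inequality. At every point of the circle, $|\operatorname{Im}E_s|\le Ca\eta$, by (20) and Harnack's inequality for $\operatorname{Im}F_s$ and $\operatorname{Im}\tilde F_s$. Together with (20), the gradient estimate for the harmonic function $\operatorname{Im}E_s$ gives
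$$e_s:=\frac{|E_s(z_s)|}{\eta_s}+\sup_{|\zeta-z_s|\le\eta_s/4}|E_s'(\zeta)|\le Ca_s\Big(\frac K{\kappa_s}+m_s\Big).$$
Hence
$$\int_0^{\tau_w\wedge S_w}e_s\,ds\le C.\tag{21}$$

**Step 3: the martingale.** Let $M^w$ be the martingale part of $\operatorname{Im}\Psi_s(z_s)$, stopped at $\tau_w\wedge S_w$. Before that time, (6), (7) and (10) give
$$\mathcal L\big(\Psi_s(z_s)\big)=\tilde F\,(1-e^{-D}-D)+O(A/\eta)=O(aK^2/\kappa).$$
By (14), this integrates to $O(K)$. Property 2 now follows from Lemma 3.

A jump at $b$ changes $M^w$ by $-Q_{z_s}(b)(1+O(1/\eta_s))$. This gives property 3, and also
$$\partial_s\langle M^w,M^{w'}\rangle=\big(1+O(1/\eta+1/\eta')\big)\int P_zQ_{z'}\,d\nu_s.\tag{22}$$
We have $\int P_z\,d\nu_s\le3a\eta$, and likewise for $z'$. Every real $b$ is at distance at least $|z-z'|/2$ from one of $z,z'$. The same holds with $-\bar z'$ in place of $z'$. This proves (18).

It remains to prove (17). At a time when $\eta\le\eta'$, the integral in (22) is at most $6a$, and the other case is symmetric. So the error factor in (22) contributes $O(a/\eta+a'/\eta')$, whose time integral is $O(1)$.

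By (3), replacing $\nu_s$ by $\tilde\nu_s$ in (22) costs at most the sum of $|E_s[z,\zeta]|$ over $\zeta\in\{\pm z',\pm\bar z'\}$. If $|z-\zeta|\le\eta/4$, such a term is at most $e_s$. Otherwise $\eta,\eta'\le5|z-\zeta|$. Since $|E_s(\zeta)|=|E_s(z')|$, the term is then at most $5(e_s+e_s')$. Now (16) and (21) give (17). ∎

From now on $K=\ell^{2/3}$, except in the proof of Theorem 2(d). Then $\mathbb P(\mathcal G_w^c)$ decays faster than any power of $n$.

## 4. The upper bound

Put $\mathcal D^*=\sup_{0\le t\le1}\|h_{\mu(t)}-g_t\|_\infty$.

**Proposition 5.** For fixed $\epsilon>0$, uniformly in $\lambda$ and $g$,
$$\mathbb P\big(\pi\mathcal D^*>(\sqrt2+\epsilon)\ell+CK\big)\le n^{-\sqrt2\epsilon+o(1)}.$$

Near the main diagonal of the tableau the variance can be twice its value elsewhere, and a direct union bound gives too large a constant. We therefore compare each characteristic with one on the imaginary axis.

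*Proof.* **Reduction to a grid.** Consider the points $(t,x)$ with $t=\sin^2(\pi k/2n)$ for an integer $1\le k\le n$, and $x\in\{0,\dots,n\}$. Both $h_{\mu(t)}$ and $g_t$ increase with $t$ and are 1-Lipschitz. So by (8), $\mathcal D^*$ is within $O(1)$ of the maximum over this grid.

Fix a grid point and put $S=-\log t\le2\ell$. By (1), $\arg\tilde F_S(x+2n\mathrm i)\in[\pi/4,3\pi/4]$. Hence we can choose $z=x+\mathrm i\eta$ with $\eta\le2n$ and $\kappa(S,z)=K/c_1$. Put $w=\omega_t(z)=u+\mathrm iv$.

We use only polynomially many characteristics, so we may assume that all their events $\mathcal G$ occur. By Proposition 4, it suffices to show that $|M^w_S|\le(\sqrt2+\epsilon)\ell$ at all grid points, with the stated probability.

**Depth.** Define the depth of the grid point as
$$j=\big\lfloor\log\min\{|w|/|u|,\,n\}\big\rfloor\in[0,\ell].$$
By (5),
$$x=|u|\,|Z_t[w,-\bar w]|\le2t|w|e^{-j}\le2(|z|+n)e^{-j}\le8ne^{-j}.$$
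So at most $9n^2e^{-j}$ grid points have depth $j$.

Again by (5), $G_S(w,w)\le\frac12\log(2tv/\eta)\le\frac\ell2+C$. Since $Z_t$ is odd, (5) and (15) give
$$G_S(w,-\bar w)\le\frac12\log\min\Big\{\frac{2t|w|}{|z|},\frac{|w|}{|u|}\Big\}\le\frac j2+C .$$
Thus
$$\Sigma_S(w,w)\le\frac{\ell+j}2+C.\tag{23}$$

Let $j_0$ be a large absolute constant. If $j\le j_0$, then (12) with $\alpha=2\sqrt2$ bounds the failure probability at the grid point by $n^{-2-2\sqrt2\epsilon+o(1)}$. This suffices for these points.

**Comparison for $j>j_0$.** Choose $w^*=\mathrm iv^*$ with $\log v^*\in e^{-j}\mathbb Z$ and $e^{-j}\le\log(v^*/v)<2e^{-j}$. Since $1\le v\le3n^3$, there are at most $C\ell e^j$ possible points $w^*$ for each $j$.

Let $z^*_s$ be the characteristic from $w^*$, and put $\mathsf d_s=\mathsf d(z_s,z_s^*)$. Then $\mathsf d_0\asymp e^{-j}$, and $\mathsf d_0<\frac12$ if $j_0$ is large. Let $r$ be the first time at which $\mathsf d_s=\frac12$, or $r=S$ if this does not happen before $S$. By (13), $r\le S_{w^*}$.

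Since $-\bar w^*=w^*$, (15) gives $\Sigma_s(w,w^*)=\log(\mathsf d_s/\mathsf d_0)$. In particular, $\mathsf d_s$ is nondecreasing by (16). For $s\le r$, Harnack's inequality gives $Q_{z_s}=(1+O(\mathsf d_s))Q_{z_s^*}$, and the same with the two points exchanged. By (16), the derivatives of $\Sigma_s(w,w)$ and $\Sigma_s(w^*,w^*)$ thus differ from that of $\Sigma_s(w,w^*)$ by $O(\dot{\mathsf d}_s)$.

Therefore $\Sigma_r(w,w)$, $\Sigma_r(w,w^*)$ and $\Sigma_r(w^*,w^*)$ agree up to $O(1)$. They are at most $j+C$, and they equal $j+O(1)$ if $r<S$.

Put $\mathcal N_s=2M^w_s-M^{w^*}_{s\wedge r}$. By (17),
$$\langle\mathcal N\rangle_S=4\Sigma_S(w,w)-3\Sigma_r(w,w)+O(1)\le2\ell-j+C.$$
For $r<S$ the inequality follows from (23). For $r=S$ it follows from $j\le2\ell-j$.

**Union bounds.** We apply (12) twice with $\alpha=\sqrt2$. For each pair $(j,w^*)$,
$$\mathbb P\big(\exists s:\ |M^{w^*}_s|\ge\sqrt2\,j+\epsilon\ell,\ \langle M^{w^*}\rangle_s\le j+C\big)\le e^{-j}n^{-\sqrt2\epsilon+o(1)}.$$
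For each grid point of depth $j$,
$$\mathbb P\big(|\mathcal N_S|\ge\sqrt2(2\ell-j)+\epsilon\ell,\ \langle\mathcal N\rangle_S\le2\ell-j+C\big)\le e^jn^{-2-\sqrt2\epsilon+o(1)}.$$
By the two counts above, all these probabilities sum to at most $n^{-\sqrt2\epsilon+o(1)}$. Outside these events,
$$2|M^w_S|\le|\mathcal N_S|+|M^{w^*}_r|\le2(\sqrt2+\epsilon)\ell.\qquad∎$$

## 5. The lower bound

In this section assume $V\ge c_0n^2$.

Let $w/n$ and $w'/n$ range over a fixed compact subset of $\mathbb H$. Then $I(w)\asymp1$ and $\operatorname{Im}F_g(w)\asymp|F_g(w)|\asymp n$. So $\kappa_s\asymp\eta_s$, the time $S_w$ is bounded, and $\kappa_{S_w}=K$.

By (4),
$$\operatorname{Re}Z_t[w,w']=\Big(t-(1-t)\frac{I(w)+I(w')}2\Big)+\frac{1-t}2\int\Big|\frac1{b-w}-\frac1{b-\bar w'}\Big|^2\nu_g(db).$$
For $w,w'\in\Omega_t$, the first term is positive and at least $1-C(1-t)$. The second is at least $c(1-t)$. Hence $c\le\operatorname{Re}Z_t[w,w']\le|Z_t[w,w']|\le2$. Applying this also to the pair $w,-\bar w$, we obtain
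$$|z_s-z_s'|\asymp|w-w'|,\qquad\operatorname{Re}z_s\asymp\operatorname{Re}w,\qquad G_s(w,w')=\frac12\log\frac n{|z_s-\bar z_s'|}+O(1).\tag{24}$$

**Proposition 6.** Fix $\epsilon>0$ and a closed square $B$ in the open first quadrant. W.h.p. there is $w\in nB$ such that, at $t=e^{-S_w}$ and $x=\operatorname{Re}z_{S_w}$,
$$\pi\big(h_{\mu(t)}-g_t\big)(x)\ge(\sqrt2-\epsilon)\ell .$$

*Proof.* Let $\mathcal W=nB\cap(\mathbb Z+\mathrm i\mathbb Z)$, so that $|\mathcal W|\asymp n^2$. For $w,w'\in\mathcal W$, (24) gives $|z_s+z_s'|\asymp|z_s+\bar z_s'|\asymp n$. It also gives $|z_s-\bar z_s'|\asymp|w-w'|+\eta_s$. So until one of the two martingales is stopped,
$$\langle M^w,M^{w'}\rangle_s=\frac12\log\frac n{|w-w'|+\eta_s}+O(1).\tag{25}$$

Fix a small $\delta>0$ and $\beta\in(0,2\sqrt2)$. Let $R^w$ be the martingale made of the increments of $M^w$ during the times when $n^\delta\le\eta_s\le n^{1-\delta}$. Put
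$$\mathcal E^w_s=\exp\Big(\beta R^w_s-\frac{\beta^2}2\langle R^w\rangle_s\Big).$$
The martingales $R^w$ have jumps $O(n^{-\delta})$ and brackets $O(\ell)$. By (11), any martingale $\mathcal N$ with these two properties satisfies
$$\mathbb E\exp\big(\mathcal N_\infty-\tfrac12\langle\mathcal N\rangle_\infty\big)=1+o(1).\tag{26}$$

Let $k_1=\lceil(1-\delta)\ell\rceil$. For integers $k$ with $\delta\ell/2-1\le k\le k_1$, let $r_k=r_k(w)$ be the time at which $\eta_s=\max\{ne^{-k},n^\delta\}$. Define
$$\mathcal A_w=\mathcal G_w\cap\big\{|R^w_{r_k}-\beta\langle R^w\rangle_{r_k}|\le\ell^{2/3}\text{ for all these }k\big\},\qquad
\mathcal Z=\frac1{|\mathcal W|}\sum_{w\in\mathcal W}\mathcal E^w_\infty\mathbf 1_{\mathcal A_w}.$$

**First moment.** By (26), $\mathbb E\mathcal E^w_\infty=1+o(1)$ and $\mathbb E(\mathcal E^w_\infty)^2\le n^C$. By Cauchy–Schwarz, $\mathcal G_w^c$ contributes $o(1)$ to this mean.

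Apply (26) to $\beta R^w\pm\ell^{-1/2}R^w_{\cdot\wedge r_k}$. This gives
$$\mathbb E\Big[\mathcal E^w_\infty\exp\big(\pm\ell^{-1/2}(R^w_{r_k}-\beta\langle R^w\rangle_{r_k})\big)\Big]\le C .$$
So the failure of the other conditions in $\mathcal A_w$ contributes at most $C\ell e^{-\ell^{1/6}}$. Hence $\mathbb E\mathcal Z\to1$.

**Distant pairs.** Suppose that $|w-w'|>n^{1-\delta/2}$. By (14), (18) and (24), $0\le\langle R^w,R^{w'}\rangle_\infty\le C\ell n^{-\delta}$. Then (26) gives $\mathbb E[\mathcal E^w_\infty\mathcal E^{w'}_\infty]=1+o(1)$.

**Close pairs.** For any other pair put $k=\min\{k_1,\lfloor\log(n/|w-w'|)\rfloor\}$. The proportion of pairs with a given $k$ is at most $Ce^{-2k}$.

By (25), $\langle R^w\rangle_{r_k}\le k/2+C$. So on $\mathcal A_w$,
$$\mathcal E^w_{r_k}\le C\exp\big(\beta^2k/4+3\ell^{2/3}\big).$$
The bracket $\langle R^w,R^{w'}\rangle$ increases by at most $C$ after time $r_k$. For $k<k_1$ this follows from (25). For $k=k_1$ it holds because $R^w$ is constant after $r_k$. Hence (26) gives
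$$\mathbb E\big[(\mathcal E^w_\infty/\mathcal E^w_{r_k})\,\mathcal E^{w'}_\infty\big]\le C.$$
Since $\beta^2<8$, the close pairs contribute to $\mathbb E\mathcal Z^2$ at most
$$C\sum_{k\ge\delta\ell/2-1}\exp\big((\beta^2/4-2)k+3\ell^{2/3}\big)=o(1).$$

**Conclusion.** We have shown that $\mathcal Z\to1$ in $L^2$. So w.h.p. some $\mathcal A_w$ occurs. For that $w$, (25) gives $R^w_\infty\ge\frac\beta2(1-2\delta)\ell-o(\ell)$.

The martingale $M^w-R^w$ has bracket at most $\delta\ell+C$. By (12) with $\alpha=3/\sqrt\delta$, w.h.p. $|M^w_\infty-R^w_\infty|\le3\sqrt\delta\,\ell$ for all $w\in\mathcal W$. Take $\beta$ close to $2\sqrt2$ and $\delta$ small, and apply property 2 of Proposition 4. ∎

### Proof of Theorem 1

Let $\lambda$ be any strict partition with $\lambda_1<n$. Take $g=h_\lambda$, so that $V=2N$.

By Jensen's inequality, the relative entropy of Bernoulli($p$) with respect to Bernoulli($t$) is at least
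$$-2\log\Big(\sqrt{pt}+\sqrt{(1-p)(1-t)}\Big)=-2\log\cos\frac{\vartheta(p)-\vartheta(t)}2\ge\frac{(\vartheta(p)-\vartheta(t))^2}4 .$$
Chernoff's bound for the binomial law therefore gives
$$\max_k|\vartheta(U_k)-\vartheta(k/N)|\le K/\sqrt N$$
outside an event of probability at most $2Ne^{-K^2/4}$. This is smaller than any power of $n$.

We also have $\vartheta((k+1)/N)-\vartheta(k/N)\le\pi/\sqrt N$. So outside that event, (8) gives $\|g_t-g_{k/N}\|_\infty\le CK$ whenever $\mu(t)=\lambda^{(k)}$. Hence $|\mathcal D(\lambda)-\mathcal D^*|\le CK=o(\ell)$.

Part (a) now follows from Proposition 5. Part (b) follows from (a) and Proposition 6. ∎

## 6. The staircase

Take $\lambda=\Delta_n$ and $g(x)=(n-|x|)_+$. The standing assumption holds, with $V=n^2$. We have
$$F_g(w)=w-\frac{n^2}w,\qquad Z_t(w)=tw+\frac{(1-t)n^2}w,\qquad \omega_t(z)=\frac{z+\sqrt{z^2-4t(1-t)n^2}}{2t}.\tag{27}$$
Here $\tilde F_s(z)-z=-n^2/\omega_t(z)$. Taking imaginary parts in (7) at the real axis gives $g_t(x)=nH(t,x/n)$.

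By the Dvoretzky–Kiefer–Wolfowitz inequality, $n\max_k|U_k-k/N|$ is tight. So it suffices to prove Theorem 2 with $X(i,j)$ in place of $T(i,j)/N$. For part (b), note that the stated bound is always at least $c\ell/n$.

For a cell $(i,j)$ put $k=n-j+i$ and $\xi=1-k/n$. Its diagonal has $k-1$ cells, in rows $1,\dots,k-1$. Put
$$r=\sqrt{1-\xi^2}\asymp\sqrt{k/n},\qquad t_\pm=\frac{1\pm r}2 .$$
The function $t\mapsto g_t(j-i)$ increases from $0$ to $k$ on $[t_-,t_+]$. Let $L_k:[0,k]\to[t_-,t_+]$ be its inverse, so that $L(i/n,j/n)=L_k(i)$.

At time $t=X(i,j)$, this diagonal of $\mu(t)$ has exactly $i$ cells. Hence
$$|g_{X(i,j)}(j-i)-i|\le\mathcal D^*+\tfrac12.\tag{28}$$
This does not control how far an entry can lie outside $[t_-,t_+]$. The next lemma does.

### 6.1 The edges

The proof combines an exponential weight with the product identity and Cauchy–Schwarz argument used for the first row in [PR, LPS].

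**Lemma 7.** W.h.p. every cell satisfies
$$\operatorname{dist}\big(X(i,j),[t_-,t_+]\big)\le C\ell^{2/3}n^{-1/2}k^{-1/6}.$$

*Proof.* The filling $(i,j)\mapsto1-X(n-j,n-i)$ has the same law as $X$, and entries increase along diagonals. So it suffices to bound $X(1,j)$ from below.

Let $\bar\mu$ be the strict partition whose parts are the elements of $\{1,\dots,n-1\}$ that are not parts of $\mu$. The reflection above takes $\Delta_n\setminus\mu$ to the diagram of $\bar\mu$. Thus
$$\mathbb P(\mu(t)=\mu)=\binom N{|\mu|}t^{|\mu|}(1-t)^{N-|\mu|}\frac{f^\mu f^{\bar\mu}}{f^{\Delta_n}}.$$

Suppose that $\mu_1=p$, and that lowering this part gives a strict partition $\mu^-$. The probability density of passing from $\mu^-$ to $\mu$ at time $t$ is
$$\mathbb P(\mu(t)=\mu)\frac{q_\mu(p)}t=\mathbb P(\mu(t)=\mu^-)\frac{q_{\overline{\mu^-}}(p)}{1-t}.\tag{29}$$
By (9),
$$q_\mu(p)\,q_{\overline{\mu^-}}(p)=p^2\prod_{\substack{1\le y<n\\ y\ne p-1,\,p}}\frac{(p-1-y)(p+y)}{(p-y)(p-1+y)}.$$
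For $p\ge2$ this telescopes to $b_p^2$, where $b_p=\sqrt{(n-p)(n+p-1)}$. For $p=1$ it equals $b_1^2/2$.

Let $\varphi_p$ be the density of $X(1,p)$, and put $\Pi_p(t)=\mathbb P(\mu(t)_1=p)$. Take the geometric mean of the two sides of (29), sum over $\mu$ and use Cauchy–Schwarz. Since $\vartheta'(t)=(t(1-t))^{-1/2}$, this gives
$$\varphi_p(t)\le b_p\,\vartheta'(t)\sqrt{\Pi_p(t)\Pi_{p-1}(t)} .$$

For $\alpha>0$ define $W_j=\exp\big(2\sum_{p\le j}\operatorname{arsinh}(\alpha/b_p)\big)$. Then $W_p-W_{p-1}=2(\alpha/b_p)\sqrt{W_pW_{p-1}}$. By Cauchy–Schwarz again,
$$\frac d{dt}\mathbb EW_{\mu(t)_1}=\sum_p(W_p-W_{p-1})\varphi_p(t)\le2\alpha\,\vartheta'(t)\,\mathbb EW_{\mu(t)_1}.$$
So $\mathbb EW_{\mu(t)_1}\le e^{2\alpha\vartheta(t)}$.

For the cell $(1,j)$, the inequalities $n(n-p)\le b_p^2\le n^2-p^2$ give
$$\sum_{p\le j}b_p^{-1}\ge\arcsin(j/n)\ge\vartheta(t_-),\qquad\sum_{p\le j}b_p^{-3}\le Cn^{-3/2}k^{-1/2}.$$
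Using $\operatorname{arsinh}u\ge u-u^3/6$ and Markov's inequality, we obtain
$$\mathbb P\big(\vartheta(X(1,j))\le\vartheta(t_-)-\delta\big)\le\exp\big(-2\alpha\delta+C\alpha^3n^{-3/2}k^{-1/2}\big).$$
Choose $\alpha=n^{1/2}k^{1/6}\ell^{1/3}$ and $\delta=C'\ell/\alpha$ with $C'$ large. The right side is then at most $n^{-2}$. Sum over $j$ and use that $\vartheta^{-1}$ is Lipschitz. ∎

### 6.2 Proof of Theorem 2(b)

For $t\in(t_-,t_+)$ put $u=2t-1$ and $e=r-|u|$, so that $r^2-u^2\asymp re$. Then
$$\phi:=\partial_tg_t(j-i)=\frac{2n}\pi\,\frac{\sqrt{r^2-u^2}}{1-u^2}\ge cn\sqrt{re}.\tag{30}$$

Put $y=g_t(j-i)$. Since $1-u^2=\xi^2+(r^2-u^2)$, the product $\phi\sqrt{r^2-u^2}$ is nondecreasing in $e$. Integrating from the nearer endpoint therefore gives $\min\{y,k-y\}\le Ce\phi$. With (30), this yields $\phi^3\ge cn^2r\min\{y,k-y\}$. In other words,
$$L_k'(y)\le Cn^{-1/2}k^{-1/6}\min\{y,k-y\}^{-1/3}.\tag{31}$$

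W.h.p. $\mathcal D^*\le\ell$, by Proposition 5. The point of $[t_-,t_+]$ nearest to $X(i,j)$ is $L_k(g_{X(i,j)}(j-i))$. By (28) and (31), its distance from $L_k(i)$ is at most
$$C\ell\,n^{-1/2}k^{-1/6}\big(\min\{i,k-i\}+\ell\big)^{-1/3}.$$
Since $k-i=n-j$, this is the claimed bound.

If $X(i,j)\notin[t_-,t_+]$, then (28) forces $\min\{i,k-i\}\le\ell+1$. Lemma 7 then bounds the remaining distance by a quantity of the same order. ∎

### 6.3 Proof of Theorem 2(a)

We use two published results.

* **GUE rigidity** [EYY]. For every $\epsilon>0$ and all large $m$, with probability at least $1-m^{-2}$,
$$\max_i|\mathsf e_i^{(m)}-\sqrt m\,\sigma(i/m)|\le m^{-1/6+\epsilon}.$$
* **Corners** [Ba]. Let $\mathsf x$ be a real vector with distinct entries and let $\mathsf U$ be Haar unitary. The eigenvalues of the successive corners of $\mathsf U\operatorname{diag}(\mathsf x)\mathsf U^*$ are uniform on the polytope of interlacing arrays with top row $\mathsf x$.

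The function $\sigma$ is Hölder continuous with exponent $2/3$. So rigidity and the Borel–Cantelli lemma give
$$\Xi_k:=\max_{i<k}|\mathsf e_i^{(k-1)}-\sqrt k\,\sigma(i/k)|\to0\quad\text{almost surely.}$$
Hence $\Xi=\sup_k\Xi_k$ is finite. Also $\Xi\ge\Xi_2=|\mathsf e_1^{(1)}|>0$ almost surely.

Put $k_0=\lceil\ell^5\rceil$. By part (b), w.h.p. the error on all diagonals with $k\ge k_0$ is $O(n^{-1/2}\ell^{-1/6})$.

For $k\le k_0$, we have $r^2=(2k/n)(1+O(k/n))$, and the denominator in (30) is $1+O(k/n)$. So, uniformly in $i<k\le k_0$,
$$\sqrt{8n}\,\big(L_k(i)-\tfrac12\big)=\sqrt k\,\sigma(i/k)+o(1).\tag{32}$$

Let $\mathsf x$ be the vector of values of $\sqrt{8n}(X-\frac12)$ on the diagonal $k=k_0$. By part (b), (32) and $\Xi_{k_0}\to0$, we have $\|\mathsf x-\mathsf e^{(k_0-1)}\|_\infty\to0$ in probability.

Given $\mathsf x$, the rescaled values on the shorter diagonals are uniform among the interlacing arrays with top row $\mathsf x$. Take a Haar unitary $\mathsf U$ independent of both vectors, and form
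$$\mathsf U\operatorname{diag}(\mathsf x)\mathsf U^*\qquad\text{and}\qquad\mathsf U\operatorname{diag}(\mathsf e^{(k_0-1)})\mathsf U^*.$$
The corner eigenvalues of the first matrix have the law of the rescaled $X$ on the diagonals $k\le k_0$. The second matrix is a GUE matrix. Their difference tends to 0 in operator norm, in probability. By Weyl's inequality, all their corner eigenvalues agree up to a uniform $o(1)$.

By (32), the rescaled maximal error can therefore be coupled to equal $\max_{k\le k_0}\Xi_k+o(1)$ in probability. This converges to $\Xi$. ∎

### 6.4 Proof of Theorem 2(c)

For $(i/n,j/n)\in\mathcal U$, both $i$ and $k-i$ are at least $cn$. The function $J$ is continuous and positive on $\{0<x\le y<1\}$, and $L_k'(y)=n^{-1}J(y/n,\,y/n+\xi)$. By (28), w.h.p. and uniformly over these cells,
$$X(i,j)-L\Big(\frac in,\frac jn\Big)=\frac{J(i/n,j/n)+o(1)}n\,\big(g_{X(i,j)}(j-i)-i\big).\tag{33}$$
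The upper bound follows from (28) and Proposition 5.

For the lower bound, fix $(x_0,y_0)\in\mathcal U$. Put $t_0=L(x_0,y_0)$ and $\xi_0=y_0-x_0>0$, and let
$$w_0=\frac{\xi_0+\mathrm i\sqrt{4t_0(1-t_0)-\xi_0^2}}{2t_0}.$$
By (27), the characteristic from $w$ reaches the real axis at time $t=n^2/(n^2+|w|^2)$, at the point $2t\operatorname{Re}w$. For $w=nw_0$ this is the pair $(t_0,n\xi_0)$. Stopping at $S_w$ instead changes the time and the rescaled position by $O(K/n)$.

Apply Proposition 6 to a small square around $w_0$. W.h.p. it gives a pair $(t,x)$, with $(t,x/n)$ as close to $(t_0,\xi_0)$ as we wish, such that $\pi(h_{\mu(t)}-g_t)(x)\ge(\sqrt2-\epsilon)\ell$.

Put $i=h_{\mu(t)}(\lfloor x\rfloor+\frac12)$ and $j=i+\lfloor x\rfloor$. By Proposition 5, $i=nH(t,x/n)+O(\ell)$, so $(i/n,j/n)$ is close to $(x_0,y_0)$. Since $X(i,j)\le t$,
$$i-g_{X(i,j)}(j-i)\ge(\sqrt2-\epsilon)\ell/\pi-2 .$$
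Insert this into (33). As $\epsilon$, the square and $(x_0,y_0)$ were arbitrary, the lower bound follows. ∎

### 6.5 Proof of Theorem 2(d)

Here we take $K=\ell^{1/3}$. Fix $u\in\mathbb R$, and put
$$t=L(i/n,j/n)+uJ(x,y)\frac{\sqrt\ell}n,\qquad S=-\log t,\qquad x_n=j-i+\tfrac12 .$$
Then $g_t(x_n)=i+(u+o(1))\sqrt\ell$.

By (27), $\omega_t(x_n+\mathrm i\eta)/n$ stays in a compact subset of $\mathbb H$ when $\eta=o(n)$. So we can choose $z=x_n+\mathrm i\eta$ with $\eta\asymp K$ and $\kappa(S,z)=K$. For $w=\omega_t(z)$, (24) gives
$$\Sigma_S(w,w)=\frac12\log\frac n\eta+\frac12\log\frac n{|z|}+O(1)=\Big(\frac{1+\chi}2+o(1)\Big)\ell .$$

The event $\mathcal G_w$ holds w.h.p., and the jumps of $M^w$ are $o(1)$. By (17) and the martingale central limit theorem, $M^w_S/\sqrt\ell$ converges to a centred Gaussian of variance $(1+\chi)/2$.

Since $K=o(\sqrt\ell)$, property 2 of Proposition 4 shows that $(h_{\mu(t)}-g_t)(x_n)/\sqrt\ell$ converges to a centred Gaussian of variance $(1+\chi)/(2\pi^2)$. Finally,
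$$\{X(i,j)\le t\}=\{h_{\mu(t)}(x_n)\ge i\}=\Big\{\frac{(h_{\mu(t)}-g_t)(x_n)}{\sqrt\ell}\ge-u+o(1)\Big\}.$$
This gives the claimed limit law. ∎
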